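# Mass Production of dS Vacua with a Large Downshift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass production procedure of [1, 2] guarantees a stable dS vacuum when the downshift $\Delta W$ and the uplift of a supersymmetric Minkowski minimum are parametrically small. We remove this restriction in racetrack supergravity models with any number of moduli. For any logarithmically homogeneous Kähler potential, and racetracks with appropriate signs, we prove stability over a range of $\Delta W$ which is exponentially larger in the instanton actions. In type IIA models the range is explicit, and the proof extends to single-exponent superpotentials. In type IIB we find the exact scalar spectrum of a family of vacua on an arbitrary Calabi-Yau three-fold. With an anti-D3 brane in the bulk, it gives a necessary and sufficient condition for stability at **all** $\Delta W>0$. On every Calabi-Yau three-fold, an open set of racetrack parameters has this unlimited stability.

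## 1 Introduction

The subject of this paper is the range of validity of the mass production of dS vacua, proposed by Kallosh and Linde [1] and developed for type IIA and IIB models by Cribiori, Kallosh, Linde and Roupec [2]. One starts with a supersymmetric Minkowski minimum of the KL type [3], adds a constant $\Delta W$ to the superpotential, and uplifts with an anti-brane. Stability follows if the gravitino mass and the supersymmetry breaking scale are much smaller than all masses in the Minkowski progenitor [1, 4].

Much less has been established outside this regime. Section 6 of [2] gives numerical examples of stable vacua with a large downshift, in a single-field model and in an STU model. The extension to M-theory [5] again uses small deformations. Linde [6] later showed analytically that the single-modulus, single-exponent KKLT model [7] with a bulk anti-D3 brane has dS minima at arbitrarily large $W_0$. He also noted that the general theorems make no prediction there. With many moduli, the additional directions can be tachyonic [8], and stability has mostly been checked numerically, case by case [9–12].

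We prove three results. Throughout, "stable" means that the mass matrix of all scalars and pseudoscalars is positive definite.

1. **General Kähler potentials.** Small $\Delta W$ can be replaced by a lower bound $J$ on the instanton actions, together with a sign condition. The number $J$ depends on the geometry and the form of the uplift, but not on the superpotential. The allowed range of $\Delta W$ is given in (3.1).
2. **Type IIA.** One can take $J=3$, with no relations among the racetrack parameters. There is an explicit lower bound on all masses.
3. **Type IIB.** On every Calabi-Yau three-fold, in a suitable basis of divisors, there is an open set of racetracks for which a bulk anti-D3 brane gives stable dS vacua for every $\Delta W>0$. At fixed progenitor, the gravitino mass is unbounded.

Several ingredients come from earlier work. The first result rests on the familiar hierarchy $m_T\sim a\tau\,m_{3/2}$ of KKLT vacua [13], which we control uniformly along the branch that starts at the Minkowski point. Solving for the parameters in terms of the position of the vacuum is standard [6, 14]. The third result uses a truncation to one complex field. An analogous truncation with an analytic spectrum was found for complex structure moduli in [15], and ample divisors were used for Kähler moduli stabilization in [16].

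As in [2], our statements concern $d=4$ supergravity. We do not construct flux compactifications, as is done in [11, 12].

Section 2 defines the models and section 3 studies their mass matrix. Sections 4 and 5 give type IIA and IIB examples, and section 6 treats unlimited downshift. We summarize in section 7. Appendix A contains the continuation arguments.

## 2 The KL model with many moduli

### 2.1 The potential

The moduli are $T^i=\tau^i+\mathrm i\theta^i$ with $\tau^i>0$ and $i=1,\dots,n$. The fields of [2] are $\Phi^i=\mathrm iT^i$. The Kähler potential is smooth and obeys $K(s\tau)=K(\tau)-p\log s$, with $p=7$ in type IIA and $p=3$ in type IIB. Define

$$k_i=-\frac{\partial K}{\partial\tau^i},\qquad g_{ij}=\frac{\partial^2K}{\partial\tau^i\partial\tau^j},\qquad c_i=k_i\tau^i\quad\text{(no sum)}.\tag{2.1}$$

The Kähler metric $g/4$ is positive definite. Homogeneity gives $g\tau=k$ and $\sum_ic_i=p$.

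The superpotential is

$$W=\Delta W+\sum_i\left[w_i(T^i)-w_i(\sigma^i)\right],\qquad w_i(T)=-A_ie^{-a_iT}+B_ie^{-b_iT}.\tag{2.2}$$

The parameters are real, $a_i>b_i>0$, and $\sigma^i>0$ is the Minkowski point, where $w_i'(\sigma^i)=0$. The nilpotent multiplet of the anti-brane [17, 18] adds $V_{\rm up}=\mu^4P(\tau)$, with $P$ smooth, positive and homogeneous. The potential is

$$V=e^KF+V_{\rm up},\qquad F=\sum_{i,j}\Gamma^{ij}f_i\bar f_j-3|W|^2,\qquad f_i=\frac{2w_i'}{k_i}-W,\tag{2.3}$$

where $\Gamma^{ij}=k_ig^{ij}k_j$ (no sum). Since $V$ is even in $\theta$, it is stationary in the axions at $\theta=0$, and scalars and pseudoscalars do not mix there.

### 2.2 The racetrack away from the Minkowski point

Consider one modulus, drop its index, and take $0<\tau<\sigma$. With $\omega=e^{-(a-b)(\sigma-\tau)}$, define

$$\begin{aligned}E&\equiv\tau w'=aA\,\tau e^{-a\tau}(1-\omega),\\ h&\equiv-\frac{\tau w''}{w'}=a\tau+\frac{(a-b)\tau\,\omega}{1-\omega},\\ \ell&\equiv-\frac{\tau w'''}{w''}=a\tau+\frac{(a-b)\tau\,\omega}{a/b-\omega}.\end{aligned}\tag{2.4}$$

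Both $h$ and $\ell$ increase with $\tau$, and $h$ runs from $0$ to $\infty$. They satisfy

$$a\tau<\ell<h\le a\tau+\frac{\tau}{\sigma-\tau}.\tag{2.5}$$

If a dot denotes $d/d\log\tau$, then

$$\dot w=E,\qquad \dot E=-(h-1)E,\qquad \ddot E=(1-3h+\ell h)E.\tag{2.6}$$

Integrating the first two relations and using the monotonicity of $h$, we find for $h(\tau)>1$

$$|w(\sigma)-w(\tau)|\le\frac{|E|}{h-1}.\tag{2.7}$$

Along the axion direction $T=\tau(1+\mathrm iv)$ we have, to second order,

$$\tau w'(T)=E\left(1-\mathrm ihv-\tfrac12\ell hv^2\right),\qquad w(T)=w(\tau)+E\left(\mathrm iv+\tfrac12hv^2\right).\tag{2.8}$$

## 3 The mass matrix at a finite downshift

### 3.1 General Kähler potentials

We write $\lambda=V/m_{3/2}^2$, where $m_{3/2}^2=e^K|W|^2$.

**Result 1.** *Let $\Omega$ be the cone over a compact set in $\tau$-space on which no $k_i$ vanishes. There is a number $J\ge3$, depending only on $K$, $P$ and $\Omega$, with the following property.*

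*Take any racetracks with $A_ik_i(\sigma)>0$, and any box $\mathcal B=\prod_i[\hat\tau^i,\sigma^i]\subset\Omega$ with $\hat\tau^i<\sigma^i$ and $\ell_i(\hat\tau^i)\ge J$. Then for all*

$$0<\Delta W\le\Delta W_*\equiv\frac43\min_i\frac{|E_i(\hat\tau^i)|}{\max_{\mathcal B}|c_i|},\qquad 0\le\lambda\le\frac1{100},\tag{3.1}$$

*there is a $\mu^4>0$ for which $V$ has a stable minimum in $\mathcal B$ with $V=\lambda m_{3/2}^2$.*

By (2.5), the condition on $\ell_i$ holds if $a_i\hat\tau^i\ge J$.

For comparison, the criterion of [1, 2] is $|\Delta W|\ll\sigma^2|w''(\sigma)|$ for each modulus, up to geometric factors. With $\delta=\sigma-\hat\tau$,

$$\frac{|E(\hat\tau)|}{\sigma^2|w''(\sigma)|}=\frac{\hat\tau}{\sigma^2}\,\frac{e^{a\delta}-e^{b\delta}}{a-b}.\tag{3.2}$$

When $\delta$ is a fixed fraction of $\sigma$, the gain is exponential in the instanton actions.

To prove Result 1, call a critical point with $\theta=0$ and $\tau\in\mathcal B$ *admissible* if

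$$W>0,\qquad \mu^4\ge0,\qquad 0\le\lambda\le\tfrac1{100},\qquad \tfrac15\le x_i\le\tfrac32,\qquad x_i\equiv\frac{2E_i}{c_iW}.\tag{3.3}$$

We will show that every admissible point is stable and obeys the strict inequalities

$$\mu^4>0,\qquad \tfrac15<x_i<\tfrac32,\qquad x_iW<\tfrac32\Delta W.\tag{3.4}$$

Result 1 then follows by continuation from the Minkowski point, as shown in appendix A.1.

Fix an admissible point. Rescale $W$ and $\mu^2$ so that $W=1$ there, and let $U=e^{-K}V_{\rm up}$. Use coordinates $T^i=\tau^i(1+\xi^i/h_i)$, where $h_i>\ell_i\ge J$. All constants below depend only on $K$, $P$ and $\Omega$.

By homogeneity and compactness, $\Gamma$ and its inverse are bounded on $\Omega$. For the same reason, the first and second $\xi$-derivatives of $K$, $\log|k_i|$, $\Gamma$ and $\log P$ are $O(1/J)$. So are those of $W$, because $E_i=c_ix_i/2$ is bounded. Finally, $U=\lambda-F$ is bounded.

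Up to errors $O(1/J)$, the gradient and Hessian of $V$, in units of $m_{3/2}^2$, are therefore those of

$$\sum_{i,j}\Gamma^{ij}\hat f_i\bar{\hat f}_j,\qquad \hat f_i=x_i\left(1-\xi^i+\frac{\ell_i}{2h_i}(\xi^i)^2\right)-1,\tag{3.5}$$

with $\Gamma$ held constant.

Stationarity gives $x_i\sum_j\Gamma^{ij}(x_j-1)=O(1/J)$, so $x_i=1+O(1/J)$. Since $\ell_i/h_i<1$, the quadratic part of the potential is $\sum\Gamma^{ij}\xi^i\bar\xi^j+O(|\xi|^2/J)$. Moreover $U=3+\lambda+O(1/J^2)$, and (2.7) gives $\Delta W=1+O(1/J)$. For large enough $J$, the point is stable and (3.4) holds.

### 3.2 Explicit estimates in type IIA

Now take

$$K=-\sum_iN_i\log2\tau^i,\qquad P=\sum_\alpha C_\alpha\prod_i(\tau^i)^{-q_{\alpha i}},\tag{3.6}$$

with $N_i>0$, $C_\alpha>0$, $0\le q_{\alpha i}\le N_i$ and $3\le p=\sum_iN_i\le7$. This class contains the STU and seven-moduli models of [2], with their anti-D6 uplift. Here $c_i=N_i$ and $\Gamma={\rm diag}(N_i)$.

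**Result 2.** *For (3.6), Result 1 holds on the whole positive orthant with $J=3$. All canonically normalized masses satisfy*

$$m^2\ge\frac{m_{3/2}^2}{150}\,\min_ih_i^2.\tag{3.7}$$

We again set $W=1$ at an admissible point. The coordinates are $\phi_i=\log\tau^i$ and $v_i=\theta^i/\tau^i$. As a positive sum of exponentials, $U$ is convex in $\phi$. It obeys $\partial_{\phi_i}U=\beta_iN_iU$ with $0\le\beta_i\le1$.

Define

$$R=6+2\sum_iN_i(x_i-1),\qquad d_i=\beta_iU-\lambda.$$

Since $U-\lambda=-F\le3$, we have $-\lambda\le d_i\le3$. Also $\partial F/\partial E_i=4(x_i-1)$ and $\partial F/\partial W=-R$. With (2.6), the stationarity equations $\partial_{\phi_i}(F+U)=N_i\lambda$ become

$$x_i\left[4(h_i-1)(x_i-1)+R\right]=2d_i.\tag{3.8}$$

**The inequalities (3.4).** We use $h_i\ge\ell_i\ge3$ in (3.8).

- If $R>6$, some $x_i$ exceeds 1 and the left side exceeds 6. Hence $R\le6$.
- If $R\le0$, then $x_i-1\ge-5\lambda/4$ for all $i$, which gives $R>5$. Hence $R>0$.
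- At $x_i=3/2$ the left side exceeds 6. At $x_i=1/5$ it is at most $-2/25<-2\lambda$. Both values are excluded.
- If $U=0$, then $0<x_i<1$ for all $i$. This gives $\sum N_i(1-x_i)^2<\sum N_i(1-x_i)=3-R/2<3$. Then $F<0$, contradicting $F=\lambda$.

Finally, $W<\Delta W$ because every $w_i$ increases on $(0,\sigma^i)$. This proves (3.4).

**A bound on the mixing terms.** Let $\|y\|^2=\sum y_i^2/N_i$. For $0\le\rho_i\le\rho$, completing the square and using the Cauchy-Schwarz inequality gives

$$8\Big(\sum y_i\Big)\Big(\sum\rho_iy_i\Big)\ge-\frac4\rho\Big[\sum\big(\rho_i-\tfrac\rho2\big)y_i\Big]^2\ge-p\rho\,\|y\|^2.\tag{3.9}$$

**Scalars.** Put $y_i=-(h_i-1)E_i\,\delta\phi_i$ and $\rho_i=1/(h_i-1)\le1/2$. The second derivative of the potential is

$$\begin{aligned}\frac{\delta^2V}{m_{3/2}^2}={}&8\|y\|^2+8\Big(\sum y_i\Big)\Big(\sum\rho_iy_i\Big)+2(p-3)\Big(\sum\rho_iy_i\Big)^2\\&+\sum Q_iE_i\,\delta\phi_i^2+\delta^2U-\lambda\Big(\sum N_i\delta\phi_i\Big)^2,\end{aligned}\tag{3.10}$$

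where $Q_i=4(x_i-1)(1-3h_i+\ell_ih_i)+R(h_i-1)$.

Because $3\le\ell_i\le h_i$, the ratio $\vartheta_i=(1-3h_i+\ell_ih_i)/(h_i-1)^2$ lies in $(0,1)$. Equation (3.8) then gives

$$Q_i=(h_i-1)\left[\frac{2\vartheta_id_i}{x_i}+(1-\vartheta_i)R\right]\ge-\frac{2\lambda(h_i-1)}{x_i}.$$

With $E_i=N_ix_i/2$ and $x_i\ge1/5$, the term containing $Q_i$ is at least $-50\lambda\|y\|^2$. Also $|N_i\delta\phi_i|\le5|y_i|$, so the last term is at least $-175\lambda\|y\|^2$. Using (3.9) and $\delta^2U\ge0$,

$$\frac{\delta^2V}{m_{3/2}^2}\ge\left(8-\tfrac72-225\lambda\right)\|y\|^2\ge\tfrac94\|y\|^2.\tag{3.11}$$

**Pseudoscalars.** Now put $y_i=h_iE_iv_i$. From (2.8),

$$\frac{\delta^2V}{m_{3/2}^2}=8\sum(1-X_i)\frac{y_i^2}{N_i}+8\Big(\sum y_i\Big)\Big(\sum\frac{y_i}{h_i}\Big)+2(p-3)\Big(\sum\frac{y_i}{h_i}\Big)^2,\tag{3.12}$$

where $X_i=[(x_i-1)\ell_i+R/4]/(h_ix_i)$.

If $x_i\le1$, the numerator of $X_i$ is at most $3x_i-\frac32\le\frac32x_i$, so $X_i\le\frac12$. If $x_i\ge1$, then $X_i\le1-1/(2x_i)\le\frac23$. Using (3.9) with $\rho=1/3$,

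$$\frac{\delta^2V}{m_{3/2}^2}\ge\left(\tfrac83-\tfrac73\right)\|y\|^2=\tfrac13\|y\|^2.\tag{3.13}$$

The kinetic terms are $\sum_i\frac14N_i[(\partial\phi_i)^2+(\partial v_i)^2]$. Equations (3.11) and (3.13) therefore give $m^2\ge\frac16m_{3/2}^2\min_i(x_ih_i)^2$, which implies (3.7).

### 3.3 The exact spectrum in type IIB

Let $K=-2\log\mathcal V(\tau)$, so that $p=3$, and let $V_{\rm up}=\mu^4e^{\gamma K}$. An anti-D3 brane in the bulk has $\gamma=1$, and one in a warped throat has $\gamma=2/3$ [19].

Choose any point $\sigma$ with all $k_i\neq0$. Choose a single racetrack $w(z)=-Ae^{-az}+Be^{-bz}$ with $A>0$, $a>b>0$ and $w'(1)=0$. We call the model

$$w_i(T^i)=\frac{c_i(\sigma)}3\,w(T^i/\sigma^i)\tag{3.14}$$

*aligned*. It has the form (2.2), with $a_i=a/\sigma^i$ and $b_i=b/\sigma^i$.

Define $\mathcal E=\sum_i\tau^iw_i'$ and $r_i=w_i'-\mathcal Ek_i/3$. Since $\tau\cdot r=0$ and $g^{-1}k=\tau$, we have the identity

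$$F=\tfrac43|\mathcal E|^2-4\,{\rm Re}(\mathcal E\bar W)+4\sum_{i,j}g^{ij}r_i\bar r_j.\tag{3.15}$$

On the complex line $T=z\sigma$ one has $r=0$. Call a displacement transverse if $k\cdot\delta T=0$. Such displacements change $K$, $W$ and $\mathcal E$ only at second order. The line is thus a consistent truncation, and its modes do not mix with the transverse ones.

**The vacuum.** Take $\tau=s\sigma$ with $0<s<1$, and let $E,h,\ell$ be the quantities (2.4) for $w(s)$. Define $\zeta$ and $\epsilon$ by

$$W=\left(\tfrac23+\zeta\right)E,\qquad V=\tfrac43\,\epsilon\,e^KE^2.$$

Then $F=-\frac43(1+3\zeta)E^2$. Stationarity along the ray requires

$$\dot F=4E^2\left[\zeta(h-1)-1\right]=3\left(F+\gamma e^{-K}V_{\rm up}\right).\tag{3.16}$$

The exact solution, parametrized by $s$ and $\epsilon$, is

$$\begin{gathered}\zeta=\frac{\gamma(1+\epsilon)}{h+2-3\gamma},\qquad V_{\rm up}=\tfrac43(1+3\zeta+\epsilon)\,e^KE^2,\\ \Delta W=w(1)-w(s)+\left(\tfrac23+\zeta\right)E.\end{gathered}\tag{3.17}$$

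**Transverse modes.** Let $D={\rm diag}(k_i/\tau^i)$. Since $D\tau=g\tau=k$, the transverse space has a $g$-orthonormal basis $\psi_\alpha$ with

$$D\psi_\alpha=\nu_\alpha\,g\psi_\alpha,\qquad\alpha=1,\dots,n-1.\tag{3.18}$$

The numbers $\nu_\alpha$ are real and nonzero, and depend only on the direction of $\sigma$.

At the vacuum, $w_i'=Ek_i/3$, $w_i''=-hEk_i/(3\tau^i)$ and $w_i'''=\ell hEk_i/[3(\tau^i)^2]$. For $\delta T=\sum(u_\alpha+\mathrm iv_\alpha)\psi_\alpha$, the leading variations are

$$\begin{aligned}\delta K&=\tfrac12\sum u_\alpha^2,\\ {\rm Re}\,\delta W&=-\tfrac16hE\sum\nu_\alpha(u_\alpha^2-v_\alpha^2),\\ {\rm Re}\,\delta\mathcal E&=\tfrac13hE\sum\nu_\alpha\left[-u_\alpha^2+\tfrac12\ell(u_\alpha^2-v_\alpha^2)\right],\\ r&=\tfrac13E\sum\left[(1-h\nu_\alpha)u_\alpha-\mathrm ih\nu_\alpha v_\alpha\right]g\psi_\alpha.\end{aligned}\tag{3.19}$$

Because $r$ vanishes in the vacuum, no derivatives of $g$ are needed. From (3.15) and (3.16),

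$$e^{-K}\delta V=-4\zeta E\,{\rm Re}\,\delta\mathcal E-4E\,{\rm Re}\,\delta W+4\sum g^{ij}r_i\bar r_j+\tfrac13\dot F\,\delta K.$$

The kinetic terms are $\frac14\sum[(\partial u_\alpha)^2+(\partial v_\alpha)^2]$. With $\eta_\alpha=h\nu_\alpha$ and $M^2=\frac89e^KE^2$, the masses are

$$\begin{aligned}m^2_{u_\alpha}/M^2&=2(\eta_\alpha-1)^2+3\eta_\alpha(1+2\zeta-\ell\zeta)+3\zeta(h-1)-3,\\ m^2_{v_\alpha}/M^2&=\eta_\alpha\left(2\eta_\alpha+3\ell\zeta-3\right).\end{aligned}\tag{3.20}$$

**The volume and its axion.** Along the ray, (3.16) gives $\ddot V=e^K(\ddot F-3\dot F)-9\gamma(1-\gamma)V_{\rm up}$. By (2.6),

$$\ddot F=E^2\left[\tfrac83(h-1)^2+12(h-1)-4\zeta(1-3h+\ell h)\right].$$

For the axion, (2.8) gives $\delta F=E^2v^2\left(\frac43h^2+2h+2\ell h\zeta\right)$. Both kinetic terms have coefficient $3/4$, so

$$\begin{aligned}m^2_{u_0}/M^2&=2(h-1)^2+9h-3\zeta(\ell h-2)-9\gamma(1-\gamma)(1+3\zeta+\epsilon),\\ m^2_{v_0}/M^2&=h\left(2h+3+3\ell\zeta\right).\end{aligned}\tag{3.21}$$

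Equations (3.20) and (3.21) give all $2n$ masses, with no expansion in $\Delta W$ or $\mu$.

There are two checks. At $\epsilon=-1$ the uplift vanishes and $M^2=2m_{3/2}^2$. The masses then take the supersymmetric AdS form $\Delta(\Delta-3)m_{3/2}^2$, with $\Delta=2\eta_\alpha+1,\ 2\eta_\alpha$ and $\Delta=2h+4,\ 2h+3$. For a single exponent with $\gamma=1$ and $\epsilon=0$, the values of $W$ and $\mu^4$ reproduce equations (3.6) and (3.7) of [6].

## 4 Type IIA examples

### 4.1 Racetracks with arbitrary parameters

Suppose that $A_i>0$ and $a_i\sigma^i>3$, and choose $\hat\tau^i=3/a_i$. Result 2 gives stable dS vacua for

$$0<\Delta W\le4e^{-3}\min_i\frac{A_i}{N_i}\left(1-e^{-(a_i-b_i)(\sigma^i-3/a_i)}\right).\tag{4.1}$$

The Minkowski masses are $4e^{K/2}(\sigma^i)^2|w_i''(\sigma^i)|/N_i$ [1]. Take, for instance, $N_i=1$, $A_i=A$, $a_i\sigma^i=30$ and $b_i\sigma^i=20$. The criterion of [1, 2] is then $|\Delta W|\ll10^{-10}A$, whereas (4.1) allows $\Delta W\le0.19A$.

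Result 2 also applies to the seven-moduli parameters of Table 1 in [2]. Choose $\hat\tau=3/4$ for $S$, where $\ell\approx3.06$. Choose $\hat\tau=1$ for the $T$-moduli and $\hat\tau=3$ for the $U$-moduli. The smallest $E_i(\hat\tau^i)$ is $6.51\,e^{-2.1}(e^{0.1}-1)>0.08$. That model, studied in [2] at $|\Delta W|=10^{-5}$, is thus stable for all $0<\Delta W\le0.1$.

### 4.2 An upper limit on the downshift

For $p=7$ and $N_i\ge1$, the downshift cannot be arbitrarily large. At any point with $V\le m_{3/2}^2/100$, (2.3) gives $\sum N_i|f_i|^2\le3.01|W|^2$. Since $|\tau^iw_i'|\le(A_i+B_i)/e$, the triangle inequality yields

$$\left(\sqrt7-\sqrt{3.01}\right)|W|\le\frac2e\sum_i(A_i+B_i).$$

Hence $|W|\le\sum_i(A_i+B_i)$ and $|\Delta W|\le3\sum_i(A_i+B_i)$. Suppose the $A_i$ are comparable, $B_i\le A_i$, and the bracket in (4.1) is of order one. Then (4.1) is optimal up to a numerical factor.

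### 4.3 One exponent for each modulus

Send $\sigma^i\to\infty$ at fixed $A_i,a_i,b_i$ and $\Delta W$. By (A.1) below, $W$ and $E_i\ge N_iW/10$ stay bounded away from zero. Since $E_i\le a_iA_i\tau^ie^{-a_i\tau^i}$, the vacua stay in a compact set. A subsequence converges, and (3.7) survives in the limit.

The model $W=W_0-\sum_iA_ie^{-a_iT^i}$ therefore has stable dS vacua whenever

$$0<W_0<4e^{-3}\min_i(A_i/N_i),$$

for any positive $a_i$ and any $0<\lambda\le1/100$. Vacua of this type were found numerically in [9].

## 5 Type IIB examples

### 5.1 A criterion for both kinds of uplift

The aligned vacuum with $\epsilon=0$ is stable, for both the bulk and the throat uplift, if

$$\ell\ge2\qquad\text{and}\qquad h|\nu_\alpha|\ge\tfrac32\quad\text{for all }\alpha.\tag{5.1}$$

In both cases $0<\ell\zeta<2$, so all axion masses are positive. We check the scalars separately.

In the bulk,

$$m_u^2/M^2=2(\eta-1)^2+3\eta\,\frac{h+1-\ell}{h-1}.$$

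The fraction lies in $(0,1]$. The expression is thus positive for $\eta>0$, and at least $5|\eta|$ for $\eta<0$. Also $m_{u_0}^2/M^2>6h-3>0$.

In the throat,

$$m_u^2/M^2=2\eta^2-\eta+1-\frac{2\eta\ell}h+\frac{4\eta-2}h.$$

This is at least $(2\eta-1)(\eta-1)$ for $\eta\ge\frac32$, and at least $2\eta^2-|\eta|$ for $\eta\le-\frac32$. Also $m_{u_0}^2/M^2=2h^2+5h-2\ell>0$.

A small increase of $\mu^4$ turns each of these minima into a stable dS vacuum.

### 5.2 Swiss cheese and fibred three-folds

The two-cycle volumes are $t_i=2\,\partial\mathcal V/\partial\tau^i$, so $k_i=t_i/\mathcal V$. For variations at fixed $\mathcal V$, (3.18) becomes

$$\delta\log\tau^i=-\nu\,\delta\log t_i.\tag{5.2}$$

This can be solved directly from the intersection numbers, without inverting $\tau(t)$. In the examples we write the $\tau$'s with lower indices.

| Volume | Eigenvalues $\nu_\alpha$ |
|---|---|
| Swiss cheese, $\tau_1^{3/2}-\sum_{i>1}\kappa_i\tau_i^{3/2}$ | all equal to $-2$ |
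| Fibre inflation, $\sqrt{\tau_1}\,\tau_2-\kappa\tau_3^{3/2}$ | $1,\ -2$ |
| K3 fibration, $\frac12\sqrt{\tau_1}\left(\tau_2-\frac23\tau_1\right)$ | $1-2\tau_1/\tau_2$ |

In the first row $t_i\propto\sqrt{\tau_i}$. In the second, one eigenvector is $\delta\log\tau=(2,-1,0)$ and the other has $\delta\log\tau_1=\delta\log\tau_2$. In the third, one uses $t_2=\sqrt{\tau_1}$ and $\delta\mathcal V=0$.

In the first two cases, for any number of holes, (5.1) holds as long as $a_i\tau^i\ge2$.

## 6 Stable dS states at unlimited downshift

We now take an aligned model with $n\ge2$ and a bulk anti-D3 brane. Let $s_\infty$ be the point where $h=1$. At $\epsilon=0$, (3.17) gives

$$\Delta W=w(1)-w(s)+E\left(\frac23+\frac1{h-1}\right),\qquad\mu^4=\frac43E^2\,\frac{h+2}{h-1}.\tag{6.1}$$

On $(s_\infty,1)$ the functions $-w$, $E$ and $1/(h-1)$ all decrease. Hence $\Delta W$ decreases from $\infty$ to $0$, and each $\Delta W>0$ corresponds to exactly one point of this branch.

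**Result 3.**

*(a) The vacua (6.1) are stable for all $\Delta W>0$ if and only if*

$$\min_\alpha\nu_\alpha>\nu_c\equiv\max_{s_\infty<s<1}\frac{3(h-1-\ell)}{2h(h-1)}.\tag{6.2}$$

*The threshold satisfies $0<\nu_c<3/(4a)$.*

*(b) If (6.2) holds, the dS vacua (3.17) are stable for all $s\in(s_\infty,1)$ and $0<\epsilon\le1/(2\sqrt h)$. They cover every $\Delta W>0$.*

*(c) On every Calabi-Yau three-fold there is a basis of divisors, and an open set of real parameters $(a_i,b_i,A_i,B_i)$, for which stable dS vacua exist for every $\Delta W>0$.*

**Proof of (a) and (b).** Take $0\le\epsilon\le1/(2\sqrt h)$, so that $\zeta=(1+\epsilon)/(h-1)$. The volume axion has a positive mass. Using $\ell h-2<h^2-1$,

$$m_{u_0}^2/M^2>9h-\tfrac92(h+1)>0.$$

The transverse scalar masses can be written as

$$m_u^2/M^2=2(\eta-1)^2-3\epsilon(\eta-1)+3\eta(h+1-\ell)\zeta.\tag{6.3}$$

For $0<\eta\le1$, no term is negative and the last is positive. For $\eta>1$, the sum is at least $-\frac98\epsilon^2+3/(h-1)>0$. So a scalar with $\nu>0$ is always stable.

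At $\epsilon=0$, an axion with $\nu>0$ has a positive mass exactly when

$$\nu>\frac{3(h-1-\ell)}{2h(h-1)},\tag{6.4}$$

and its mass increases with $\epsilon$. An axion with $\nu<0$ is tachyonic near $s_\infty$, where $\ell\zeta\to\infty$.

The right side of (6.4) tends to $-\infty$ at $s_\infty$, and to zero from above as $s\to1$. It therefore attains a positive maximum $\nu_c$. This proves the criterion (6.2).

At the maximum, $h-\ell>1$. By (2.5) this implies $s/(1-s)>1$, and so $\ell>as>a/2$. Then

$$\nu_c<\frac32\,\frac{h-1-\ell}{(h-1)^2}\le\frac3{8\ell}<\frac3{4a}.$$

Finally, set $\epsilon=\epsilon_0/(2\sqrt h)$ with any fixed $0<\epsilon_0\le1$. The downshift (3.17) is continuous in $s$, with limits $\infty$ and $0$, so it takes every positive value.

**Proof of (c).** As in [2], we consider orientifolds without odd moduli. The ample cone is open, so it contains a basis of divisor classes. Take a Kähler class with all $t_i>0$ in this basis. Then all $k_i>0$, the matrix $D$ is positive definite, and every $\nu_\alpha$ is positive. The same holds for any basis of effective divisors whose positive span meets the Kähler cone.

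Condition (6.2) is satisfied by choosing

$$a\ge\frac{3}{4\min_\alpha\nu_\alpha},\tag{6.5}$$

with any $0<b<a$. For $n=1$ there are no transverse modes, and no condition is needed. Appendix A.2 shows that a single open neighborhood of these parameters works for all $\Delta W>0$, so exact alignment is not required. This completes the proof.

As an example, take the K3 fibration at $\sigma_2/\sigma_1=\pi$, the point used in [2]. There $\nu=1-2/\pi$, and every aligned racetrack with $a\ge2.1$ is stable for all $\Delta W>0$. In contrast, the aligned Swiss cheese model has $\nu=-2$, and its axions eventually become tachyonic.

At large downshift, $m_{3/2}^2$ grows as $\Delta W^2$, while the squared scalar masses grow as $\Delta W$. The stable vacua thus extend from $m_{3/2}\ll m_{\rm moduli}$, the regime of [1, 2], to $m_{3/2}\gg m_{\rm moduli}$.

## 7 Summary and discussion

In racetrack models, mass production of dS vacua does not require a downshift that is small on the scale of the Minkowski masses. For a general geometry, sufficiently large instanton actions and the sign condition $A_ik_i>0$ give stability throughout the range (3.1). In type IIA, actions of at least 3 are enough. In type IIB, the aligned vacua are exactly solvable, and their stability depends on the geometry only through the $n-1$ numbers $\nu_\alpha$. This extends the single-field phenomenon of [2, 6] to every Calabi-Yau three-fold. It also identifies the obstruction when the extension fails, namely a transverse axion.

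The results have several limits.

- They concern local stability in the supergravity model (2.3). We have not studied tunneling, or shown that string theory generates the required exponents.
- The constant $J$ in Result 1 is not explicit for a general geometry.
- The conditions of Result 2 are sufficient, but not necessary. The large-downshift STU example of [2] has a different sign choice and smaller actions, and is not covered.
- At the far end of the branch (6.1), the instanton actions fall below one, and a string embedding would need control over further non-perturbative terms. Results 1 and 2, and the criterion (5.1), can be applied while all actions remain large.

## A Continuation of the dS minimum

### A.1 Completing Results 1 and 2

We use only the fact that admissible points are stable and satisfy (3.4).

**Admissible points are interior.** We have $\tau^i<\sigma^i$, since $x_i>0$. For $\Delta W\le\Delta W_*$, (3.4) gives

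$$|E_i(\tau^i)|=\tfrac12|c_i|x_iW<\tfrac34|c_i|\Delta W\le|E_i(\hat\tau^i)|,$$

so $\tau^i\neq\hat\tau^i$.

**They form a compact set.** By (2.7) and $h_i\ge3$,

$$\Delta W\le W\Big(1+\tfrac38\sum_i|c_i|\Big).\tag{A.1}$$

Moreover $V_{\rm up}\le(3+\lambda)m_{3/2}^2$, which bounds $\mu^4$. The admissible triples $(\tau,\mu^4,\Delta W)$ with $\Delta W$ in a closed subinterval of $(0,\Delta W_*]$ therefore form a compact set.

**The branch with $V=0$.** Consider the equations $\partial_iV=0$ and $V=0$ for $(\tau,\mu^4)$. At a solution, their Jacobian is $P\det(\partial_i\partial_jV)$. It is nonzero at every stable point, including the Minkowski progenitor.

The implicit function theorem gives a solution for small $\Delta W$, with $W=\Delta W+O(\Delta W^2)$ and $\mu^4=O(\Delta W^2)$. Stationarity reads $w_i''\sum_jg^{ij}D_jW=O(\Delta W^2)$. Hence

$$x_i=1+O(\Delta W),\qquad F=-3\Delta W^2+O(\Delta W^3).\tag{A.2}$$

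For small positive $\Delta W$, the sign condition places this solution in $\mathcal B$, and it is admissible.

Now increase $\Delta W$. The solution cannot stop being admissible, because the inequalities (3.4) are strict and $\tau$ is interior. It cannot terminate, by compactness and the implicit function theorem. It therefore reaches $\Delta W_*$.

**The uplift to dS.** Fix $\Delta W$ and increase $\mu^4$. The minimum moves smoothly, and its energy grows at the rate $P>0$. By the same argument, it remains admissible until $\lambda=1/100$. This value must be reached, since $\mu^4$ is bounded on admissible points. Every intermediate value of $\lambda$ is attained on the way.

### A.2 Completing Result 3

For the bulk uplift, $V=e^K(F+\mu^4)$. A stable vacuum with $V=0$ and $\mu^4>0$ is thus a nondegenerate minimum of $F$ with $F=-\mu^4<0$.

By (3.15), $F=F_0-4\Delta W\,{\rm Re}\,\mathcal E$, where $F_0$ does not depend on $\Delta W$. Put $\chi=1/(1+\Delta W)$ and

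$$\tilde F=\chi F=\chi F_0-4(1-\chi)\,{\rm Re}\,\mathcal E.\tag{A.3}$$

This function is smooth in the fields, in the racetrack parameters, and in $\chi$ on the closed interval $[0,1]$.

Take an aligned model with $t_i>0$ that satisfies (6.2). The points $s(\chi)\sigma$ form a continuous curve with $s(0)=s_\infty$ and $s(1)=1$. Each is a nondegenerate minimum of $\tilde F$:

- For $0<\chi<1$, this is part (a) of Result 3.
- At $\chi=1$, the point is the Minkowski progenitor.
- At $\chi=0$, the function separates into one term for each modulus. By (2.6) and (2.8), its second derivatives in $\log\tau^i$ and $\theta^i/\tau^i$ are $4E_i(2-\ell)$ and $4E_i\ell$. Both are positive, since $E_i>0$ and $0<\ell<h=1$.

The curve is compact. The implicit function theorem therefore gives one neighborhood of the racetrack parameters in which these minima persist for all $\chi\in[0,1]$.

After shrinking this neighborhood, the value at the minimum is negative for all $\chi<1$. Near $\chi=1$ this follows from (A.2), which holds uniformly in the parameters. Elsewhere it follows by compactness.

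For each $\Delta W>0$, taking $\mu^4$ slightly above $-F$ at the minimum gives a stable dS vacuum.
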